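# The Berezin–Toeplitz product on symplectic manifolds: the coefficient $C_2$ and optimal remainders to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansion $T_fT_g\sim\sum p^{-r}T_{C_r(f,g)}$ for the spin$^c$ quantization of a compact symplectic manifold, with matrix-valued symbols. Ioos computed $C_1$. We compute $C_2$ and show that it detects whether the almost complex structure is integrable. We also prove that every $C_r$ has order exactly $r$ in each argument, and that the remainder after the term $C_m$ is $O(p^{-m-1})$ as soon as $f,g\in C^{m,1}$. This regularity is optimal on the Hölder scale.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n\ge2$ with a compatible almost complex structure $J$. Let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the metric $\omega(\cdot,J\cdot)$. Let $L$ be a Hermitian line bundle with a Hermitian connection satisfying $\frac{\sqrt{-1}}{2\pi}R^L=\omega$, and let $E$ be a Hermitian vector bundle with a Hermitian connection. Put $\Lambda=\Lambda(T^{*(0,1)}X)$.

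Let $D_p$ be the spin$^c$ Dirac operator on $L^p\otimes\Lambda\otimes E$, as in [I, MM08], and let $P$ be the orthogonal projection onto its kernel. For a section $f$ of $\operatorname{End}E$, put $T_f=PfP$. Ma and Marinescu [MM08] proved that, for smooth $f,g$,
$$T_fT_g\sim\sum_{r\ge0}p^{-r}T_{C_r(f,g)}$$
in operator norm, where the $C_r$ are bidifferential operators and $C_0(f,g)=fg$. We write
$$\hbar=\frac1{2\pi p},\qquad c_r=(2\pi)^rC_r,\qquad \mathcal R_m(f,g)=T_fT_g-\sum_{r=0}^m\hbar^rT_{c_r(f,g)} .$$

On $TX$ we use the canonical Hermitian connection $\nabla=\nabla^{LC}-\frac12J(\nabla^{LC}J)$. Indices $j,\bar j$ refer to a unitary frame $(w_j)$ of $T^{(1,0)}X$ and its conjugate. Repeated indices are summed. Subscripts on $f,g$ denote covariant derivatives, for example
$$f_{\bar j}=\nabla_{\bar w_j}f,\qquad f_{jk}=\nabla_{w_j}\nabla_{w_k}f-\nabla_{\nabla_{w_j}w_k}f.$$

### Previous results

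**Coefficients.** The main theorem of Ioos [I] is
$$c_1(f,g)=-f_jg_{\bar j}.$$
The analogue for the Bochner Laplacian is in [ILMM]. Charles [C] developed a subprincipal calculus for products and commutators with scalar symbols.

In the Kähler case, $C_2$ was computed by Ma–Marinescu [MM12] and Hsiao [Hs] for scalar symbols, and by Adachi–Ishiki–Kanno [AIK] for matrix symbols. The scalar Kähler product is known to all orders [KS, X]. To our knowledge, $C_2$ has not been computed for non-integrable $J$.

**Remainders.** Barron, Ma, Marinescu and Pinsonnault [BMMP] treated $C^k$ symbols, using that $C_r$ has order at most $2r$. They obtain the $O(p^{-2})$ remainder in the commutator formula for $C^4$ functions. Charles and Polterovich [CP] lowered this to $C^3$, for the Kähler quantization and for a quantization of any quantizable closed symplectic manifold. Their bound is
$$Cp^{-2}\big(|f|_1|g|_3+|f|_2|g|_2+|f|_3|g|_1\big),$$
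where $|\cdot|_r$ is the $C^r$ norm. On Bargmann space they bound $\mathcal R_{k-1}$ using $2k$ derivatives of one symbol and $k$ of the other. For complex projective spaces, Aschieri, Ruba and Solovej [ARS] obtained remainder bounds to all orders with optimal regularity and with sharp or asymptotically sharp constants.

### New results

Let $R^{\det}$ be the curvature of $\nabla$ on $\det T^{(1,0)}X$, and set
$$\Theta=R^E+R^{\det},\qquad N_{jkl}=\langle[\bar w_j,\bar w_k],\bar w_l\rangle,$$
$$A_{jk}=N_{jil}\bar N_{kil},\qquad B_{jk}=N_{ilj}\bar N_{ilk}.$$
Up to a constant factor, $N$ is the Nijenhuis tensor.

**Theorem 1.** *For all smooth sections $f,g$ of $\operatorname{End}E$,*
$$
\begin{aligned}
4\pi^2C_2(f,g)={}&\tfrac12f_{jk}\,g_{\bar j\bar k}+f_j\,\Theta_{k\bar j}\,g_{\bar k}
+\tfrac12f_j\,g_k\,\Theta_{\bar j\bar k}+\tfrac12\Theta_{jk}\,f_{\bar j}\,g_{\bar k}\\
&-\tfrac16N_{jkl}\big(f_{lj}\,g_k+2f_j\,g_{lk}\big)
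+\tfrac16\bar N_{jkl}\big(2f_{\bar l\bar j}\,g_{\bar k}+f_{\bar j}\,g_{\bar l\bar k}\big)\\
&+\big(\tfrac12B_{jk}-\tfrac59A_{jk}\big)f_j\,g_{\bar k}-\tfrac1{18}A_{kj}\,f_{\bar j}\,g_k .
\end{aligned}
$$

If $J$ is integrable and $R^E$ has type $(1,1)$, only the first two terms remain, and we recover the Kähler formula.

**Theorem 2.**

(a) *Each $c_r$ has order at most $r$ in each argument. Modulo terms of total order at most $2r-1$,*
$$c_r(f,g)=\frac{(-1)^r}{r!}f_{j_1\dots j_r}\,g_{\bar j_1\dots\bar j_r}.$$

(b) *Let $m\ge0$ and $\mu,\nu\in[0,1]$, with the convention $C^{m,0}=C^m$. There is a constant $C$ such that, for all $p\ge1$ and all sections $f\in C^{m,\mu}$, $g\in C^{m,\nu}$ of $\operatorname{End}E$,*
$$\|\mathcal R_m(f,g)\|\le C\,p^{-m-(\mu+\nu)/2}\,\|f\|_{C^{m,\mu}}\|g\|_{C^{m,\nu}} .$$

(c) *The exponent of $p$ in (b) is optimal for every $X,E,m,\mu,\nu$. Moreover, if $\mu<1$, the bound $Cp^{-m-1}\|f\|_{C^{m,\mu}}|g|_M$ fails for every $C$ and $M$.*

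Thus optimal regularity, known for projective spaces, holds on every prequantized compact symplectic manifold. We do not obtain explicit constants. For $m\ge1$, part (b) appears to be new even for general Kähler manifolds.

**Corollary 3.** *If $f,g\in C^m$, then $\mathcal R_m(f,g)=o(p^{-m})$. For scalar $f,g$ and the Poisson bracket of $2\pi\omega$,*
$$\Big\|[T_f,T_g]-\tfrac{\sqrt{-1}}{p}T_{\{f,g\}}\Big\|\le Cp^{-2}\|f\|_{C^{1,1}}\|g\|_{C^{1,1}},$$
*and the left side is $o(p^{-1})$ for $f,g\in C^1$.*

The first assertion follows from (b) with $\mu=\nu=0$ and the density of smooth sections in $C^m$. The others follow by taking $m=1$, since $C_1(f,g)-C_1(g,f)=\sqrt{-1}\{f,g\}$.

The coefficient $c_1(f,g)$ depends on $g$ only through $\nabla^{0,1}g$. The analogous property of $c_2$ characterizes the holomorphic setting.

**Corollary 4.** *The following are equivalent:*

1. *$c_2(f,g)(x)=0$ whenever $\nabla^{0,1}g$ has zero $1$-jet at $x$.*
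2. *$J$ is integrable and $R^E$ has type $(1,1)$.*

### Results used

We use two facts from the literature.

* **(F1)** [MM02, Theorems 1.1 and 2.5] One has $\operatorname{Spec}D_p^2\subset\{0\}\cup[4\pi p-C,\infty)$. For large $p$, $D_p$ is injective on forms of odd degree.
* **(F2)** [MM08] For smooth $f$, $\|T_f\|\to|f|_0$ as $p\to\infty$. In particular, the coefficients of an expansion $\sum\hbar^rT_{f_r}$ are unique.

Section 5 starts from a resolvent identity used in the Kähler case in [AIK]. The idea of commuting the symbol with the Dirac operator goes back at least to Hawkins [Ha]. The polynomials in Section 3 are suggested by the clustering of the spectrum into Landau levels (see [K]), although we use no clustering theorem.

## 2. The Dirac operator

Put $s(u,v,w)=\langle\nabla^{LC}_uv-\nabla_uv,w\rangle$, which is skew in $v,w$. Since $d\omega=0$, the tensor $s$ has type $(3,0)+(0,3)$ and zero cyclic sum; see [G]. Hence the torsion of $\nabla$ satisfies $\langle\mathcal T(u,v),w\rangle=s(w,u,v)$, and
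$$\mathcal T(w_j,\bar w_k)=0,\qquad \mathcal T(\bar w_j,\bar w_k)=-N_{jkl}w_l,\qquad N_{jkl}+N_{klj}+N_{ljk}=0. \tag{1}$$

We need two curvature identities:
$$R^{\det}_{\bar j\bar k}=-\nabla_lN_{jkl},\qquad
\langle R_{l\bar j}w_k,\bar w_l\rangle=R^{\det}_{k\bar j}-A_{jk}+\tfrac12B_{jk}. \tag{2}$$
To prove them, apply the Bianchi identity
$$\sum_{\rm cyc}R(u,v)w=\sum_{\rm cyc}\big(\mathcal T(\mathcal T(u,v),w)+(\nabla_u\mathcal T)(v,w)\big)$$
to $(\bar w_j,\bar w_k,w_l)$ and $(w_k,w_l,\bar w_j)$. The $(1,0)$ parts are
$$R_{\bar j\bar k}w_l=-(\nabla_lN_{jki})w_i,\qquad R_{l\bar j}w_k-R_{k\bar j}w_l=\bar N_{kli}N_{iji'}w_{i'}.$$
Pair both with $\bar w_l$. By (1), $N_{ilj}=N_{jli}-N_{jil}$, so $B_{jk}=2A_{jk}-2N_{jil}\bar N_{kli}$. This gives (2).

**Convention.** Indices on operators are tensor indices. Thus $\nabla_j\nabla_{\bar k}$ is a component of the second covariant derivative. An operator with free indices is a globally defined operator between bundles $L^p\otimes\Lambda\otimes E\otimes W$, where $W$ is a tensor bundle. The letter $R$ denotes the curvature of $\Lambda\otimes E\otimes W$. A *bundle map* is a smooth, $p$-independent map between bundles of the form $\Lambda\otimes E\otimes W$.

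Put
$$t=\hbar^{1/2},\qquad a_j=t\nabla_{\bar j},\qquad a_j^\dagger=-t\nabla_j,\qquad e_j=\bar w^j\wedge,\qquad \iota_j=e_j^*.$$
The maps $e_j,\iota_j$ are parallel. Since $s$ is trace free, $a_j^\dagger$ is the formal adjoint of $a_j$. We have $R^L_{j\bar k}=2\pi\delta_{jk}$. Together with (1), this gives, for any bundle map $b$,
$$
\begin{gathered}
{}[a_j,b]=t\nabla_{\bar j}b,\qquad [a_j^\dagger,b]=-t\nabla_jb,\qquad [a_k,a_j^\dagger]=\delta_{jk}+t^2R_{j\bar k},\\
[a_j,a_k]=-tN_{jkl}a_l^\dagger+t^2R_{\bar j\bar k},\qquad [a_j^\dagger,a_k^\dagger]=t\bar N_{jkl}a_l+t^2R_{jk}.
\end{gathered}\tag{3}
$$

In a real orthonormal frame $(v_i)$, the Clifford connection is $\nabla_u+\frac14s(u,v_i,v_j)c(v_i)c(v_j)$. Clifford multiplications by vectors of the same type anticommute. The contribution of $s$ to $D_p$ therefore involves only its total antisymmetrization, which is zero. Hence
$$\mathsf D:=\tfrac t{\sqrt2}D_p=e_ja_j+\iota_ja_j^\dagger .$$
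Squaring and using (3), we get
$$h:=\mathsf D^2=a_j^\dagger a_j+\mathsf n-t(\tau_la_l^\dagger+\tau_l^*a_l)+t^2K, \tag{4}$$
where $\mathsf n=e_j\iota_j$ is the form degree and
$$\tau_l=\tfrac12N_{jkl}e_je_k,\qquad K=e_j\iota_kR_{k\bar j}+\tfrac12e_je_kR_{\bar j\bar k}+\tfrac12\iota_j\iota_kR_{jk}.$$
Note that
$$[\iota_j,\tau_l]=N_{jkl}e_k,\qquad [\tau_l^*,e_j]=\bar N_{jkl}\iota_k. \tag{5}$$

The operator $h\ge0$ is defined for every $W$. For trivial $W$ and large $p$, (F1) gives $\operatorname{Spec}h\subset\{0\}\cup[\frac12,\infty)$. We assume from now on that $p$ is large. For the finitely many remaining $p$, Theorem 2(b) follows from 2(a).

## 3. Polynomials in $h$

### Weights and charges

A *word of length $q$* is a bundle map $b$, called its coefficient, followed by $q$ factors $a_j$ or $a_j^\dagger$. If $b$ shifts the form degree by $d$, the word has *charge*
$$d+\#\{a^\dagger\text{ factors}\}-\#\{a\text{ factors}\}.$$
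Every word is a sum of words of definite charge.

A *monomial of weight $w$* is $t^w$ times a word of length $q$, where $w-q\in\{0,2,4,\dots\}$. Let $\mathcal A^w$ be the space of finite sums of monomials of weight at least $w$. Equivalently, $\mathcal A^w$ is spanned by the operators $\hbar^rb(\hbar\nabla)^q$ with $2r+q\ge w$. By the Leibniz rule, $\mathcal A^w\mathcal A^{w'}\subset\mathcal A^{w+w'}$ and $(\mathcal A^w)^*=\mathcal A^w$.

Write $\operatorname{ad}F=hF-Fh$. Since $hP=0$, every polynomial $u$ satisfies
$$u(h)FP=\big(u(\operatorname{ad})F\big)P. \tag{6}$$
From (3) and (4), for a bundle map $b$,
$$
\begin{aligned}
\operatorname{ad}b={}&[\mathsf n,b]+t\Big(a_l^\dagger(\nabla_{\bar l}b)-[\tau_l,b]a_l^\dagger-\big(\nabla_lb+[\tau_l^*,b]\big)a_l\Big)\\
&+t^2\big(\tau_l\nabla_lb-\tau_l^*\nabla_{\bar l}b+[K,b]\big),
\end{aligned}\tag{7}
$$
where $a_l^\dagger(\nabla_{\bar l}b)$ is a composition of operators. Similarly,
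$$
\begin{aligned}
(\operatorname{ad}+1)(ta_j)&\in t^2\big(N_{jkl}a_k^\dagger a_l^\dagger+\tau_j\big)+\mathcal A^3,\\
(\operatorname{ad}-1)(ta_j^\dagger)&\in\mathcal A^2,\\
(\operatorname{ad}+1)\iota_j&\in tN_{jkl}e_ka_l^\dagger+\mathcal A^2 .
\end{aligned}\tag{8}
$$
In the first line, the displayed terms come from $a_k^\dagger[a_k,a_j]$ and $-t\tau_l[a_l^\dagger,a_j]$. The second line follows by taking adjoints, and the third from (5) and (7).

Since $\operatorname{ad}$ is a derivation, (7) and (8) imply the following property.

> **(W)** If $F$ is a monomial with weight $w$, charge $\kappa$ and coefficient $b$, then $(\operatorname{ad}-\kappa)F$ is a sum of monomials of weights $w'>w$. Their coefficients are obtained from $b$ by linear differential operators of order at most $w'-w$.

### Norms

Put $\|u\|_q=\sum_{i\le q}\|(t\nabla)^iu\|_{L^2}$. By (3) and (4), $h-\frac12(t\nabla)^*(t\nabla)$ has order one in $t\nabla$, and $[h,(t\nabla)^q]$ has order at most $q+1$. Both have uniformly bounded coefficients.

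The first fact gives $\|u\|_1^2\le C\big((hu,u)_{L^2}+\|u\|_0^2\big)$. Applying this to $(t\nabla)^qu$ and using the second fact gives
$$\|u\|_{q+1}^2\le C\big(\|hu\|_q+\|u\|_{q+1}\big)\|u\|_q .$$
Hence $\|u\|_{q+1}\le C(\|hu\|_q+\|u\|_q)$. By induction, $\|u\|_q\le C_q\|(1+h)^qu\|_0$, uniformly in $p$.

For a family of operators $Y$ from $L^2$ to smooth sections, write $Y=\mathcal O(\varepsilon)$ if
$$\|(t\nabla)^qY\|\le C_q\,\varepsilon\quad\text{for every }q\ge0.$$
Equivalently, $\|h^qY\|\le C_q\varepsilon$ for every $q\ge0$. This property is preserved by left multiplication by words, by $(h+1)^{-1}$, and by $h^{-1}$ on odd forms. The symbol $O(\varepsilon)$ refers to the operator norm alone.

We have $P=\mathcal O(1)$, so $FP=\mathcal O(t^w)$ for $F\in\mathcal A^w$. By (6) and (W),
$$(h-\kappa)YP=\mathcal O(t)\quad\text{for every word $Y$ of charge }\kappa. \tag{9}$$

Finally, let $Q$ be a $p$-independent differential operator of order at most $l$ acting on bundle maps, and let $Y,Y'=\mathcal O(1)$. Using $\nabla b=t^{-1}[t\nabla,b]$ repeatedly, we move all derivatives from $b$ onto $Y$ and $Y'$. This gives
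$$\|Y'^*(Qb)Y\|\le Ct^{-l}|b|_0 . \tag{10}$$

### Two lemmas

**Lemma 5.** *Fix $k\ge1$ and put $\chi(x)=\prod_{j=-n-k}^{n+k}(x-j)^k$. Let $\phi$ be a function with $|\phi|\le C|\chi|$ on $\operatorname{Spec}h$, uniformly in $p$. Then $\phi(h)FP=\mathcal O(t^k)$ for every $F\in\mathcal A^0$. Moreover, for each $q$ there are $C,M$ such that every smooth section $g$ of $\operatorname{End}E$ satisfies*
$$\|h^q\phi(h)gP\|\le C\sum_{w=k}^Mt^w|g|_w .$$

*Proof.* A monomial of weight $w<k$ is a sum of monomials with charges in $[-n-k,n+k]$. By (W), the operator $\prod_{|j|\le n+k}(\operatorname{ad}-j)$ maps $\mathcal A^w$ into $\mathcal A^{w+1}$ for $w<k$. Hence $\operatorname{ad}^q\chi(\operatorname{ad})F\in\mathcal A^k$.

If $F=g$, then (W) also shows that the coefficients of weight $w$ involve at most $w$ derivatives of $g$. Both claims now follow from the spectral theorem and (6):
$$\|h^q\phi(h)FP\|\le C\|h^q\chi(h)FP\|=C\big\|\big(\operatorname{ad}^q\chi(\operatorname{ad})F\big)P\big\|.\qquad\square$$

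In the holomorphic setting $a_jP=\iota_jP=0$. The next lemma replaces these identities.

**Lemma 6.** *For each $k\geq1$ there are $U_j\in\mathcal A^2$ and $V_j\in\mathcal A^1$ such that*
$$ta_jP=U_jP+\mathcal O(t^k),\qquad \iota_jP=V_jP+\mathcal O(t^k). \tag{11}$$
*The leading terms are*
$$a_jP=\tfrac t3\big(N_{jkl}a_k^\dagger a_l^\dagger+\tau_j\big)P+\mathcal O(t^2),\qquad
\iota_jP=\tfrac t3N_{jkl}e_ka_l^\dagger P+\mathcal O(t^2). \tag{12}$$

*Proof.* Let $F$ be $ta_j$ or $\iota_j$, and put $F'=(\operatorname{ad}+1)F$. By (8), $F'$ lies in $\mathcal A^2$ or $\mathcal A^1$, respectively. By (6),
$$FP=(h+1)^{-1}F'P.$$
Let $u$ be the Hermite interpolation polynomial of $(x+1)^{-1}$ at $0,1,\dots,n+k$, each with multiplicity $k$. Then $|(x+1)^{-1}-u(x)|\le C|\chi(x)|$ on $[0,\infty)$. Lemma 5 gives
$$FP=\big(u(\operatorname{ad})F'\big)P+\mathcal O(t^k).$$
This proves (11), because $\operatorname{ad}$ preserves each $\mathcal A^w$.

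The words $Y$ displayed on the right of (8) have charge $2$. By (9), $(h+1)^{-1}YP=\frac13YP+\mathcal O(t)$, which proves (12). $\square$

## 4. Proof of Theorem 2

For an endomorphism $b$ of $\Lambda\otimes E$, let $\langle b\rangle_0\in\operatorname{End}E$ be its block from degree $0$ to degree $0$. The projection onto forms of positive degree is $\mathsf n^{-1}e_j\iota_j=e_j\iota_j\mathsf n^{-1}$, where $\mathsf n^{-1}$ is taken to be $0$ in degree $0$. Therefore
$$b=\operatorname{Id}_\Lambda\otimes\langle b\rangle_0+b_j'\iota_j+e_jb_j'', \tag{13}$$
with $b_j',b_j''$ depending pointwise linearly on $b$.

### Reduction to Toeplitz operators

The error in the next lemma involves no derivatives of $b$.

**Lemma 7.** *Fix $q\ge0$. There are $p$-independent differential operators $Q_r$ of order at most $r$, with values in $\operatorname{End}E$, such that for every $k$ and every bundle map $b$,*
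$$\Big\|Pb(\hbar\nabla)^qP-\sum_{r<k}\hbar^rT_{Q_rb}\Big\|\le C_k\,t^k|b|_0 .$$

*Proof.* Fix $k$, and call an error *negligible* if its norm is at most $Ct^k|b|_0$. A *term* is an expression
$$\hbar^rP(Qb)(\hbar\nabla)^qP,\qquad \operatorname{ord}Q\le l\le r,$$
where $q$ is now arbitrary. Its *size* is $2r-l+q$. By (10), a term of size $s$ has norm at most $Ct^s|b|_0$.

When $\hbar\nabla$ is commuted past $Qb$, the commutator has $(r+1,l+1,q-1)$ in place of $(r,l,q)$. This preserves both the size and the inequality $l\le r$. Consequently:

> $(*)$ If $F\in\mathcal A^w$ and $F'\in\mathcal A^{w'}$, then $\hbar^rPF'(Qb)FP$ is a sum of terms of size at least $2r-l+w+w'$.

We claim that a term of size at least $s$ is a finite sum of terms of size at least $s+1$, operators $\hbar^rT_{Qb}$ with $\operatorname{ord}Q\le r$, and a negligible error. We use induction on $q$, after splitting each factor $\nabla$ by type. Each use of (11) below produces a negligible error, by (10).

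*Case 1: $q=0$.* Apply (13) to $Qb$. The first summand gives $\hbar^rT_{\langle Qb\rangle_0}$. In the other two, replace $\iota_jP$ by $V_jP$ and $Pe_j$ by $PV_j^*$. By $(*)$, the size increases.

*Case 2: some factor has type $(0,1)$.* Move the rightmost such factor to the right end. Since
$$[\hbar\nabla_j,\hbar\nabla_{\bar i}]=\hbar\delta_{ij}+\hbar^2R_{j\bar i},$$
the commutators give terms of size at least $s$ with smaller $q$. The induction hypothesis applies to them. In the remaining term, replace $\hbar\nabla_{\bar i}P=ta_iP$ by $U_iP$. Since $U_i\in\mathcal A^2$, the size increases.

*Case 3: $q\ge1$ and all factors have type $(1,0)$.* Move the first factor to the left of $Qb$. The commutator is a term of the same size with smaller $q$. In the remaining term, replace $P\hbar\nabla_j=-(ta_jP)^*$ by $-PU_j^*$. By $(*)$, the size increases.

This proves the claim. After applying it $k$ times, we obtain
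$$Pb(\hbar\nabla)^qP=\sum_r\hbar^rT_{Q_r^{(k)}b}+O(t^k|b|_0),\qquad\operatorname{ord}Q_r^{(k)}\le r,$$
with a finite sum. By (F2), $Q_r^{(k)}$ is independent of $k$ once $k>2r$. Call it $Q_r$. Now use the last formula with $2k$ in place of $k$. By (10), its summands with $r\ge k$ are $O(t^k|b|_0)$. $\square$

### The order of the coefficients

Fix $m$, put $k=m+1$, and define
$$\rho(x)=\prod_{j=1}^{n+k}(1-x/j)^k,\qquad Z=\rho(h)-P.$$
Then $Z=\phi(h)$ with $\phi=\rho-\mathbf 1_{\{0\}}$, and $|\phi|\le C|\chi|$ on $\{0\}\cup[\frac12,\infty)$. Also
$$Z^2=\rho(h)Z=\rho(h)^2-P.$$
By Lemma 5, for a suitable $M$,
$$\|ZgP\|+\|Z^2gP\|\le C\varepsilon(g),\qquad \varepsilon(g):=\sum_{w=k}^Mt^w|g|_w .$$
We can write $PfZ^2gP$ either as $(Zf^*P)^*(ZgP)$ or as $Pf\,(Z^2gP)$. Therefore
$$\big\|T_fT_g-Pf\rho(h)^2gP\big\|\le C\min\{\varepsilon(f),|f|_0\}\,\varepsilon(g). \tag{14}$$

By (6), $\rho(h)^2gP$ is a finite sum of expressions $\hbar^i(Qg)(\hbar\nabla)^qP$ with $i\ge0$. Let $d$ bound the orders of these operators $Q$. Apply Lemma 7 with $b=f\,Qg$. We obtain bidifferential operators $\tilde c_r$, of order at most $r$ in $f$, such that for every $\ell$,
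$$\Big\|Pf\rho(h)^2gP-\sum_{r<\ell}\hbar^rT_{\tilde c_r(f,g)}\Big\|\le C_\ell\,t^\ell|f|_0|g|_d . \tag{15}$$
Here $d$ does not depend on $\ell$.

Taking adjoints and using (F2) gives $\tilde c_r(f,g)^*=\tilde c_r(g^*,f^*)$. So $\tilde c_r$ also has order at most $r$ in $g$.

For fixed smooth $f,g$, the right side of (14) is $O(\hbar^{m+1})$. Hence $\tilde c_r=c_r$ for $r\le m$. Since $m$ is arbitrary, this proves the first assertion of (a).

### Proof of (b)

For fixed $p$, $\mathcal R_m$ is continuous on $C^m\times C^m$. Every section in $C^{m,\mu}$ is a $C^m$ limit of smooth sections with comparable $C^{m,\mu}$ norms. We may therefore assume that $f,g$ are smooth and that $\|f\|_{C^{m,\mu}},\|g\|_{C^{m,\nu}}\le1$. We must show that $\|\mathcal R_m(f,g)\|\le C\theta$, where
$$\theta=t^{2m+\mu+\nu}.$$

Using a partition of unity, mollify $f$ at scale $t$ with a kernel whose moments of orders $1,\dots,m$ vanish. This gives $f=f'+f''$ with
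$$|f''|_r\le Ct^{m+\mu-r}\quad(r\le m),\qquad |f'|_r\le C_rt^{m+\mu-r}\quad(r>m). \tag{16}$$
Decompose $g=g'+g''$ in the same way. Then
$$\varepsilon(f')+|f''|_0\le Ct^{m+\mu},\qquad\varepsilon(g')\le Ct^{m+\nu}.$$

*The pair $(f'',g'')$.* Since $c_r$ has order at most $r$ in each argument,
$$\|\mathcal R_m(f'',g'')\|\le C\sum_{r\le m}t^{2r}|f''|_r|g''|_r\le C\theta.$$

*The pairs $(f',g')$ and $(f'',g')$.* Let $\varphi$ be $f'$ or $f''$. Use (14), and (15) with $\ell=2m+2+d$. Since $|\varphi|_0\le C$ and $|g'|_d\le Ct^{-d}$, we get
$$\mathcal R_m(\varphi,g')=\sum_{m<r<\ell}\hbar^rT_{\tilde c_r(\varphi,g')}+O(\theta).$$
If $\varphi=f'$, each summand has norm at most $Ct^{2r}|f'|_r|g'|_r\le C\theta$.

If $\varphi=f''$, use the Leibniz rule to take all derivatives off $f''$:
$$\tilde c_r(f'',g')=\sum_{i=0}^rG_i\big(f''\otimes G_i'g'\big),$$
where $G_i,G_i'$ are differential operators of orders at most $r-i$ and $r+i$. By (10) and (16),
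$$\hbar^r\|T_{\tilde c_r(f'',g')}\|\le C\sum_{i=0}^r t^{2r}\,t^{-(r-i)}\,t^{m+\mu}\,t^{m+\nu-r-i}\le C\theta .$$

*The pair $(f',g'')$.* This reduces to the previous case, because $\mathcal R_m(f,g)^*=\mathcal R_m(g^*,f^*)$. $\square$

### The leading term in (a)

Let $\sigma_r(\xi,\eta)$ be the part of bidegree $(r,r)$ of the symbol of $c_r$ at a point $x$, with derivatives replaced by covectors. It is a bilinear map on $\operatorname{End}E_x$. We must show that
$$\sigma_r(\xi,\eta)(u,v)=\frac{(-\xi_j\eta_{\bar j})^r}{r!}\,uv.$$
This holds for $r=0$. For $r=1$ it is the theorem of [I], which Section 5 also reproves.

By (F2), the product $\sum\hbar^rc_r$ is associative. The terms of total degree $2r$ in the associativity identity at order $\hbar^r$ involve only $\sigma_0,\dots,\sigma_r$. The proposed symbols satisfy the same identity, because $\xi_j\eta_{\bar j}$ is bilinear.

Suppose that $r\ge2$ and that the formula holds below $r$. The difference $\Delta$ between its two sides then satisfies
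$$\Delta(\xi,\eta)(u,v)\,w+\Delta(\xi+\eta,\zeta)(uv,w)=u\,\Delta(\eta,\zeta)(v,w)+\Delta(\xi,\eta+\zeta)(u,vw).$$
Only the second summand on the left has a component of degree $(r-1,1,r)$ in $(\xi,\eta,\zeta)$. Hence $\partial_\xi\Delta=0$, and $\Delta=0$ by homogeneity. $\square$

### Proof of (c)

Put $k=m+1$ and choose a nonconstant smooth real function $\psi$. For a small fixed $\epsilon>0$, let
$$f=e^{\sqrt{-1}\epsilon\psi/t},\qquad g=\bar f.$$
By (a),
$$\hbar^kc_k(f,g)\longrightarrow\frac{(-1)^k}{k!}\epsilon^{2k}(\psi_j\psi_{\bar j})^k$$
uniformly as $p\to\infty$. By (b), $\limsup\|\mathcal R_k(f,g)\|\le C\epsilon^{2k+2}$. So (F2) gives
$$\liminf_{p\to\infty}\|\mathcal R_m(f,g)\|\ge c\,\epsilon^{2k}-C\epsilon^{2k+2}>0.$$
On the other hand, $\|f\|_{C^{m,\mu}}\|g\|_{C^{m,\nu}}\le Cp^{m+(\mu+\nu)/2}$. Thus the exponent in (b) is optimal.

By (F2), the other bound in (c) would imply $|c_{m+1}(f,g)|_0\le C\|f\|_{C^{m,\mu}}|g|_M$ for all smooth $f,g$. This is impossible for $\mu<1$, because by (a) the operator $c_{m+1}(\cdot,g)$ has order exactly $m+1$ for a suitable $g$. $\square$

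## 5. Proof of Theorem 1

Fix smooth $f,g$. We write $Y\simeq\varphi$ to mean $Y=T_\varphi+O(t^3)$.

### Rules of computation

By (12), $a_jP$ and $\iota_jP$ are $\mathcal O(t)$. With (13) and (3), this gives
$$PbP=T_{\langle b\rangle_0}+O(t),\qquad Pb_{kl}a_ka_l^\dagger P=T_{\langle b_{ll}\rangle_0}+O(t),\qquad Pb_{kl}a_k^\dagger a_l^\dagger P=O(t). \tag{17}$$
Inserting (12) and its adjoint, we obtain, modulo $O(t^2)$,
$$Pb_la_lP=\tfrac t3T_{\langle b_l\tau_l\rangle_0},\qquad
Pa_l^\dagger b_lP=\tfrac t3T_{\langle\tau_l^*b_l\rangle_0},\qquad
Pb_la_l^\dagger P=t\,T_{\langle\nabla_lb_l+\frac13\tau_l^*b_l\rangle_0}. \tag{18}$$
The last formula uses $b_la_l^\dagger=a_l^\dagger b_l+t\nabla_lb_l$. In the same way, for an $\operatorname{End}E$-valued tensor $\varphi_{jk}$,
$$Pe_k\varphi_{jk}\iota_jP\simeq\tfrac{t^2}9A_{jk}\varphi_{jk}. \tag{19}$$
We also use repeatedly that $\langle b\rangle_0=0$ if $b$ shifts the form degree.

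### The resolvent identity

Put
$$\alpha=g_{\bar j}e_j,\qquad\beta=g_j\iota_j,\qquad\alpha'=f_j\iota_j,\qquad\beta'=f_{\bar j}e_j .$$
Then $\mathsf DgP=t(\alpha-\beta)P$ and $Pf\mathsf D=tP(\alpha'-\beta')$. By (F1), the range of $P$ consists of even forms and $h$ is invertible on odd forms. On even forms, $1-P=\mathsf Dh^{-1}\mathsf D$. Hence
$$T_fT_g=T_{fg}-t^2\,P(\alpha'-\beta')\,h^{-1}(\alpha-\beta)P. \tag{20}$$
We compute the four resulting terms modulo $O(t^3)$.

Since $[\mathsf n,\alpha]=\alpha$ and $[\tau_l,\alpha]=0$, formula (7) gives
$$
\begin{aligned}
(h-1)\alpha P={}&t\,a_l^\dagger(\nabla_{\bar l}\alpha)P-t\big(\nabla_l\alpha+[\tau_l^*,\alpha]\big)a_lP\\
&+t^2\big(\tau_l\nabla_l\alpha-\tau_l^*\nabla_{\bar l}\alpha+[K,\alpha]\big)P .
\end{aligned}\tag{21}
$$
Together with (12), this shows that
$$(h-1)\alpha P=t\,g_{\bar l\bar k}e_ka_l^\dagger P+\mathcal O(t^2),\qquad
\beta P=\tfrac t3N_{jkl}g_je_ka_l^\dagger P+\mathcal O(t^2). \tag{22}$$
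Both displayed words have charge $2$. By (9), $h^{-1}$ acts on both operators in (22) as multiplication by $\frac12$, up to $\mathcal O(t^2)$. Applying the first formula to $f^*$ and taking adjoints gives
$$P\alpha'(h-1)=tPf_{lk}\iota_ka_l+O(t^2). \tag{23}$$

### The term $(\beta',\beta)$

We have $P\beta'=O(t)$ and $h^{-1}\beta P=\frac12\beta P+\mathcal O(t^2)$. So (19) gives
$$P\beta'h^{-1}\beta P\simeq\tfrac{t^2}{18}A_{kj}f_{\bar j}g_k . \tag{24}$$

### The term $(\alpha',\alpha)$

Use the identity
$$h^{-1}=1-(h-1)+(h-1)h^{-1}(h-1).$$
From $\iota_je_k=\delta_{jk}-e_k\iota_j$ and (19),
$$P\alpha'\alpha P\simeq f_jg_{\bar j}-\tfrac{t^2}9A_{jk}f_jg_{\bar k}.$$
From (22), (23) and (17),
$$P\alpha'(h-1)h^{-1}(h-1)\alpha P\simeq\tfrac{t^2}2f_{lk}g_{\bar l\bar k}.$$

For $P\alpha'(h-1)\alpha P$, we treat the three summands of (21) in turn.

1. Since $\alpha'a_l^\dagger=a_l^\dagger\alpha'+t\nabla_l\alpha'$, formula (18) shows that the first contributes $t^2f_{lk}g_{\bar l\bar k}$.
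2. By (5), $\langle\iota_j\iota_i\tau_l\rangle_0=-N_{jil}$. By (18), the second contributes
$$-\tfrac{t^2}3\langle\alpha'[\tau_l^*,\alpha]\tau_l\rangle_0
=-\tfrac{t^2}3f_jg_{\bar k}\bar N_{kil}\langle\iota_j\iota_i\tau_l\rangle_0
=\tfrac{t^2}3A_{jk}f_jg_{\bar k}.$$
3. The degree-preserving part of $K$ vanishes in degree $0$. So the third contributes
$$t^2\langle\alpha'K\alpha\rangle_0=t^2f_j\big(R^E_{k\bar j}+\langle R_{l\bar j}w_k,\bar w_l\rangle\big)g_{\bar k}
=t^2f_j\big(\Theta_{k\bar j}-A_{jk}+\tfrac12B_{jk}\big)g_{\bar k},$$
where we used (2).

Since $\frac19+\frac13-1=-\frac59$, we obtain
$$P\alpha'h^{-1}\alpha P\simeq f_jg_{\bar j}-t^2\Big(\tfrac12f_{jk}g_{\bar j\bar k}+f_j\Theta_{k\bar j}g_{\bar k}+\big(\tfrac12B_{jk}-\tfrac59A_{jk}\big)f_jg_{\bar k}\Big). \tag{25}$$

### The mixed terms

Put $\gamma=\alpha'\beta=f_jg_k\iota_j\iota_k$. Then
$$P\alpha'h^{-1}\beta P=P\gamma P-P\alpha'(h-1)h^{-1}\beta P.$$
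By (22), (23) and (17),
$$P\alpha'(h-1)h^{-1}\beta P\simeq\tfrac{t^2}6N_{jkl}f_{lk}g_j=-\tfrac{t^2}6N_{jkl}f_{lj}g_k .$$

To compute $P\gamma P$, use $P(\operatorname{ad}\gamma)P=0$. We have $[\mathsf n,\gamma]=-2\gamma$ and $[\tau_l^*,\gamma]=0$. Formulas (7), (17) and (18) therefore give
$$2P\gamma P\simeq t^2\big\langle\nabla_l(\gamma\tau_l)-\tfrac13(\nabla_l\gamma)\tau_l-\gamma K\big\rangle_0 .$$
All other contributions of (7) vanish for degree reasons. Now
$$\langle\iota_j\iota_k\tau_l\rangle_0=-N_{jkl},\qquad\langle\iota_j\iota_kK\rangle_0=-R^E_{\bar j\bar k},$$
so
$$P\gamma P\simeq t^2\Big(-\tfrac13N_{jkl}\nabla_l(f_jg_k)+\tfrac12f_jg_k\big(R^E_{\bar j\bar k}-\nabla_lN_{jkl}\big)\Big).$$
Using (2), we conclude that
$$P\alpha'h^{-1}\beta P\simeq t^2\Big(-\tfrac16N_{jkl}\big(f_{lj}g_k+2f_jg_{lk}\big)+\tfrac12f_jg_k\Theta_{\bar j\bar k}\Big). \tag{26}$$

Apply (26) to the pair $(g^*,f^*)$ and take adjoints. Using $(\Theta_{\bar j\bar k})^*=-\Theta_{jk}$ and exchanging $j$ and $k$, we get
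$$P\beta'h^{-1}\alpha P\simeq t^2\Big(\tfrac16\bar N_{jkl}\big(2f_{\bar l\bar j}g_{\bar k}+f_{\bar j}g_{\bar l\bar k}\big)+\tfrac12\Theta_{jk}f_{\bar j}g_{\bar k}\Big). \tag{27}$$

Substituting (24)–(27) into (20) gives
$$T_fT_g=T_{fg}-\hbar\,T_{f_jg_{\bar j}}+\hbar^2T_c+O(\hbar^{5/2}),$$
where $c$ is the right side of the formula in Theorem 1. By (F2), $c=c_2(f,g)=4\pi^2C_2(f,g)$. $\square$

### Proof of Corollary 4

If condition 2 holds, then $N=0$, and $\Theta$ has type $(1,1)$ by (2). Theorem 1 then gives condition 1.

Conversely, assume condition 1. Take scalar $f,g$ such that $dg(x)=0$ and the Hessian of $g$ at $x$ is an arbitrary symmetric form of type $(2,0)$. Then $\nabla^{0,1}g$ has zero $1$-jet at $x$, so
$$0=c_2(f,g)(x)=-\tfrac13N_{jkl}f_jg_{lk}.$$
Thus $N_{jkl}$ is skew in $k,l$, and hence totally skew. By (1), $N=0$. The Newlander–Nirenberg theorem shows that $J$ is integrable.

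Now take $f$ scalar and $g$ a scalar function holomorphic near $x$. Then $0=c_2(f,g)(x)=\frac12f_jg_kR^E_{\bar j\bar k}$. Hence the $(0,2)$ part of $R^E$ vanishes. Since the connection is Hermitian, so does the $(2,0)$ part. $\square$
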